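\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\UN}{\mathrm{UN}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Two-sided unique-neighbor expanders from colored lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hsieh, McKenzie, Mohanty and Paredes that there are explicit two-sided algebraic unique-neighbor expanders of every aspect ratio. For all large $d_1\le d_2$ of bounded ratio, we obtain strongly explicit $(d_1,d_2)$-biregular graphs, with a free action of a group of linear size, in which every set $S$ of density at most $8/d_1^3$ has $\Omega(d_1|S|)$ unique-neighbors.

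Most of the original proof goes into finding a constant-sized gadget that is exactly biregular and behaves like a graph with independent edges. We avoid this step by using two irregular gadgets whose degrees add up correctly. They are the color classes of a random red--blue coloring of an explicit biregular graph. Apart from the Ramanujan graphs that the original proof also uses, we need only the expander mixing lemma and one Chernoff bound.

With more colors, the same lemmas prove the second construction theorem of Hsieh et al., on lossless expansion of very small sets. This needs neither non-backtracking matrices nor biregular near-Ramanujan graphs. It also keeps the group action and reaches sets of polynomial size.
\end{abstract}

\section{Introduction}

A \emph{unique-neighbor} of a vertex set $S$ is a vertex adjacent to exactly one member of $S$. Imbalanced bipartite graphs in which small sets on the larger side have unique-neighbors give good error-correcting codes \cite{SS96}. Lin and Hsieh \cite{LH22} showed that strong enough expansion from \emph{both} sides, together with a free group action, gives good quantum codes. With this motivation, Hsieh, McKenzie, Mohanty and Paredes \cite{HMMP24} built the first explicit imbalanced graphs with two-sided unique-neighbor expansion.

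This paper gives a simpler proof of their theorem. We first state the results and then compare the proofs.

\subsection{Our results}

\begin{definition}[Two-sided algebraic unique-neighbor expanders]
An infinite family of $(d_1,d_2)$-biregular graphs $Z=(L\cup R,E)$ is a family of \emph{$\gamma$-two-sided unique-neighbor expanders} if, for some constant $\eta>0$:
\begin{enumerate}
\item each $S\subseteq L$ with $|S|\le\eta|L|$ has at least $\gamma d_1|S|$ unique-neighbors;
\item each $S\subseteq R$ with $|S|\le\eta|R|$ has at least $\gamma d_2|S|$ unique-neighbors.
\end{enumerate}
The family is \emph{algebraic} if for each $Z$ some group of order $\Omega(|L|+|R|)$ acts freely on $L$ and on $R$ and preserves $E$. It is \emph{strongly explicit} if the neighbors of a given vertex can be listed in time polylogarithmic in $|L|+|R|$.
\end{definition}

\begin{theorem}[Main theorem; see Theorem~\ref{thm:main-formal}]\label{thm:main}
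Given $\beta\in(0,1]$, there is $\gamma>0$ with the following property. Whenever $d_1,d_2$ are sufficiently large and $\beta\le d_1/d_2\le1$, there is a strongly explicit family of $(d_1,d_2)$-biregular $\gamma$-two-sided algebraic unique-neighbor expanders, with $\eta=8/d_1^3$.
\end{theorem}

\begin{remark}
The main theorem of \cite{HMMP24} (Theorem~1.2 there, formally Theorem~4.4) gives degrees $(2d_1,2d_2)$ and expansion up to density $1/d_1^3$. It is therefore the even-degree case of Theorem~\ref{thm:main-formal}.
\end{remark}

The method also gives the second construction theorem of \cite{HMMP24}.

\begin{theorem}[Small-set lossless expansion; see Theorem~\ref{thm:small-formal}]\label{thm:small}
Let $\eps>0$. Allowing $\gamma$ and the lower bound on the degrees to depend on $\eps$, the graphs $Z$ of Theorem~\ref{thm:main} can be chosen to have one more property. Every set $S$ of at most $|V(Z)|^{\Omega(1)}$ vertices on the side of degree $d\in\{d_1,d_2\}$ has at least $(1-\eps)d|S|$ unique-neighbors.
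\end{theorem}

\begin{remark}
In \cite[Theorem~1.5]{HMMP24} this is proved for sets of size $\exp(\Omega(\sqrt{\log|V(Z)|}))$, without a group action, and for degrees divisible by a constant depending on $\eps$.
\end{remark}

\subsection{Context and related work}

\paragraph{Spectral expansion.}
Eigenvalue bounds alone do not yield unique-neighbors \cite{Kah95}, and some algebraic Ramanujan graphs contain small sets that have none \cite{KK22}. So the Ramanujan graphs that we cite, as \cite{HMMP24} does, do not by themselves give either theorem.

\paragraph{Previous constructions.}
Alon and Capalbo \cite{AC02} obtained unique-neighbor expanders of small degree from the \emph{line product} of a Ramanujan graph and a small gadget. One-sided expanders of any aspect ratio were built in \cite{CRVW02,AD23}, and Kopparty, Ron-Zewi and Saraf \cite{KRS23} found a very simple construction of them. Their argument gives expansion from one side only.

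The two-sided graphs of \cite{HMMP24} come from the line product and its tripartite generalization, with a random biregular gadget. To analyze that gadget, the authors prove a bipartite version of the theorem that a random regular graph contains an Erd\H{o}s--R\'enyi graph of almost the same density \cite{FK16}. Their proof uses switchings, the configuration model and a stopping time. Table~\ref{tab:compare} shows what replaces each of their ingredients.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the two proofs.}\label{tab:compare}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.2\textwidth}p{0.39\textwidth}p{0.31\textwidth}}
\hline
 & \cite{HMMP24} & \textbf{This paper}\\
\hline
Base graph & Ramanujan Cayley graphs & Ramanujan Cayley graphs\\
Gadget & Chernoff bound, then a coupling with random biregular graphs & Chernoff bound\\
Extra input for lossless small sets & Bicycle-free biregular near-Ramanujan graphs, Ihara--Bass formula, tree extensions, spectral Moore bound & A second Ramanujan generating set and its girth\\
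\hline
\end{tabular}
\end{table}

\paragraph{Later constructions.}
Chen \cite{Che24} extended the coupling to more degrees. He obtained two-sided unique-neighbor expanders whose polynomial-sized sets have $(1/2-\eps)d|S|$ unique-neighbors. For sets of linear size, Hsieh, Lin, Mohanty, O'Donnell and Zhang \cite{HLMOZ25} reached $\gamma=3/5-\eps$, and Hsieh, Lubotzky, Mohanty, Reiner and Zhang \cite{HLMRZ25} reached $\gamma=1-\eps$, both with a group action. These two results give far better expansion than ours. They rest on Ramanujan simplicial or cubical complexes, bounds on the density of their faces, and random biregular gadgets with further pseudorandom properties.

\paragraph{What is borrowed.}
Our \emph{colored lift} is a tripartite line product \cite{HMMP24} in which the gadget depends on the type of the middle vertex. It is also a voltage graph \cite{GT87}. Aharon-Holzman, Ilan, Reiner and Ta-Shma \cite{AIRT26} use type-dependent gadgets to force full rank, and observe that the quotient by the group is the sum of the gadgets. Our hubs are the middle vertices of \cite{HMMP24}, and our hub graph is the skeleton of \cite{HLMOZ25}, counted with multiplicity.

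Sorting hubs by degree and subtracting collisions follows \cite{HMMP24}, as does the Chernoff and union bound over small sets. Isolating elements by random subsampling is a classical idea \cite{VV86}, and was used to find unique-neighbors in \cite{APPS18}. The graph that we color comes from a standard universal hash family \cite{CW79}.

To our knowledge, two steps are new. One is to fix an explicit quotient graph first and take its random color classes as the gadgets. The other is the use of two generating sets of different sizes in Section~\ref{sec:small}.

\subsection{Technical overview}

\paragraph{The obstacle.}
The vertices of a line product are the edges of a $D$-regular Ramanujan graph. The $D$ edges at each base vertex are joined by a gadget of degree $d$. On average, a gadget that meets a small set $S$ may lose about $\sqrt D$ unique-neighbors to collisions with other gadgets. So $d$ must be a large multiple of $\sqrt D$.

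However, $S$ may have about $\sqrt D$ members in each gadget it meets, and these send out more edges than the gadget has vertices. In this range vertex expansion cannot force unique-neighbors, so they must be counted directly. That is easy when the edges are independent, but independent edges do not give a biregular graph.

\paragraph{Coloring a biregular graph.}
Each vertex of the product lies in two gadgets, and only the \emph{sum} of its two degrees has to be constant. We therefore take a bipartite base graph and a biregular graph $F$, and color the edges of $F$ by fair coins. The red graph serves as the gadget on one side of the base, and the blue graph on the other. For every coloring, the product is a lift of $F$, so it is simple and exactly biregular.

A vertex with $k$ neighbors in a set $T$ becomes a red unique-neighbor of $T$ with probability $k2^{-k}$. These events are independent when $T$ lies on one side. Hence $F$ need not have unique-neighbors itself. It is enough that $k$ is bounded on average, which follows from bounded codegrees.

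\paragraph{Lossless expansion of small sets.}
For Theorem~\ref{thm:small} we use $K$ colors. Two of them use a small generating set, and they supply the unique-neighbors of linear-sized sets as before. The others use a larger generating set. Its girth forces a very small set to spread thinly over most of their gadgets, where it expands losslessly.

\subsection{Open questions}

Our coloring is found by a search of constant size, as is the gadget of \cite{HMMP24}.

\begin{question}
Can a coloring as in Lemma~\ref{lem:gadget} be given by a formula, or found deterministically in time polynomial in $d_2$?
\end{question}

\subsection{Organization}

Section~\ref{sec:prelim} lists the cited results. Section~\ref{sec:lift} defines colored lifts and proves two counting inequalities. Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}, for which the reader may take $K=2$ throughout. Section~\ref{sec:small} is needed only for Theorem~\ref{thm:small}.

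\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\UN_Z(S)$ for the set of unique-neighbors of $S$ in $Z$. In a $(d_1,d_2)$-biregular graph $Z$, the left side $L(Z)$ has degree $d_1$ and the right side $R(Z)$ has degree $d_2\ge d_1$. A set is \emph{one-sided of degree $d$} if it is contained in one side and that side has degree $d$.

We use the Chernoff bound in the following form. If $\mathbf X$ is a sum of independent indicators with mean $\mu$, then $\Pr[\mathbf X<(1-\theta)\mu]\le e^{-\theta^2\mu/2}$ for $0<\theta<1$.

\begin{fact}[Ramanujan Cayley graphs {\cite[Theorem~5.13]{Mor94}}]\label{fact:mor}
Let $p=2^r$ with $r\ge1$, and let $N$ be a sufficiently large multiple of $2r$. The group $\Gamma=\mathrm{PSL}_2(\F_{2^N})$ has an explicit symmetric set $A$ of $p+1$ generators with the following properties. The adjacency operator of $\Cay(\Gamma,A)$ has norm at most $2\sqrt p$ on functions of mean zero, and the girth of $\Cay(\Gamma,A)$ is at least $\frac23\log_p|\Gamma|$.
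\end{fact}

The generators are given by formulas. For fixed $p$ they can be computed in time $\mathrm{poly}(N)$, because in characteristic $2$ one can construct fields and find roots in deterministic polynomial time \cite{Sho90,Ber70}. The girth bound is used only in Section~\ref{sec:small}.

Write $n=|\Gamma|$ and $(Af)(g)=\sum_{a\in A}f(ga)$. We need two forms of the expander mixing lemma.

\begin{lemma}\label{lem:mixing}
In the setting of Fact~\ref{fact:mor}, let $X,Y\subseteq\Gamma$.
\begin{enumerate}
\item[(a)] If $|X|,|Y|\le n/\sqrt p$, then $\langle\one_X,A\one_Y\rangle\le4\sqrt{p|X||Y|}$.
\item[(b)] If $|X|\le n/p$, then $\|A\one_X\|_2^2\le8p|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each indicator into a constant and a function of mean zero. The two quantities are then at most $(p+1)|X||Y|/n+2\sqrt{p|X||Y|}$ and $(p+1)^2|X|^2/n+4p|X|$. Now use $p+1\le2p$.
\end{proof}

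\section{The colored lift of a graph}\label{sec:lift}

\begin{definition}[Colored lift]
Let $F$ be a simple bipartite graph whose edges have colors in $[K]$, and let $F_c$ be its spanning subgraph of color $c$. Let $\Gamma$ be a finite group, and fix elements $a_{i,c}\in\Gamma$ for $i\in V(F)$ and $c\in[K]$. A \emph{hub} of color $c$ is an element of $\Gamma\times\{c\}$.

The \emph{colored lift} $Z$ has vertex set $\Gamma\times V(F)$. The vertex $(g,i)$ has \emph{label} $i$, and its hub of color $c$ is $(ga_{i,c},c)$. Two vertices are joined by an edge of color $c$ if their labels are adjacent in $F_c$ and they have the same hub of color $c$.
\end{definition}

\begin{observation}\label{obs:lift}
The vertex $(g,i)$ has exactly one neighbor for each edge $ij$ of $F$. It is $(ga_{i,c}a_{j,c}^{-1},j)$, where $c$ is the color of $ij$. So $Z$ is simple and bipartite, and has the same degrees as $F$. The group $\Gamma$ acts freely by $h\cdot(g,i)=(hg,i)$, preserving sides and edges, with $|V(F)|$ orbits. Each hub of color $c$ belongs to exactly one vertex of each label, and the edges of color $c$ among these vertices form a copy of $F_c$.
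\end{observation}

For sets of hubs $W$ and $W'$, let $e(W,W')$ be the number of triples $(v,u,u')$ in which $u\in W$ and $u'\in W'$ are distinct hubs of the vertex $v$. This counts edges in the \emph{hub graph}, the multigraph with a clique on the $K$ hubs of each vertex.

Given $S\subseteq V(Z)$ and a hub $u$, let $S_u\subseteq V(F)$ be the set of labels of the members of $S$ that have hub $u$. Put
\[
t_u=|S_u|,\qquad t(W)=\sum_{u\in W}t_u,\qquad U=\{u:t_u>0\}.
\]
The numbers $t_u$ sum to $|S|$ over the hubs of any one color. In particular, $U$ has at most $|S|$ hubs of each color. We write $c(u)$ for the color of $u$.

\begin{lemma}[Counting in a colored lift]\label{lem:count}
For every $S\subseteq V(Z)$ and $W\subseteq U$,
\begin{align}
t(W)&\le|S|+e(W,W),\label{eq:mass}\\
|\UN_Z(S)|&\ge\sum_{u\in W}|\UN_{F_{c(u)}}(S_u)|-e(W,U).\label{eq:collide}
\end{align}
\end{lemma}

\begin{proof}
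A vertex of $S$ with $k$ hubs in $W$ contributes $k$ to $t(W)$ and $k(k-1)$ to $e(W,W)$. Since $k\le1+k(k-1)$, this proves \eqref{eq:mass}.

The sum in \eqref{eq:collide} counts the pairs $(v,u)$ in which $u\in W$ is a hub of $v$ and $v$ has exactly one edge of color $c(u)$ to $S$. Discard the pairs in which $v$ has a second hub in $U$. There are at most $e(W,U)$ of them. In each remaining pair, $u$ is the only hub of $v$ in $U$. So $v$ determines the pair, and $v$ has no edge of another color to $S$. The remaining pairs thus give distinct unique-neighbors.
\end{proof}

\section{Algebraic unique-neighbor expanders}\label{sec:main}

The next lemma supplies the gadgets. Its proof is in Section~\ref{sec:gadget}.

\begin{lemma}[Colored gadget]\label{lem:gadget}
Fix $\beta\in(0,1]$, an integer $K\ge2$, and a power of two $\kappa\ge2$. For all sufficiently large $d_1,d_2$ with $\beta\le d_1/d_2\le1$, there is a simple $(d_1,d_2)$-biregular graph $F$ on at most $4d_2^2/\kappa$ vertices, with edges colored by $[K]$, such that
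\begin{equation}\label{eq:gadget}
|\UN_{F_c}(T)|\ge\Big(1-\frac1K\Big)\cdot\frac{dt}{K}\cdot2^{-\kappa t/d_1}
\end{equation}
for every color $c$ and every one-sided set $T$ of degree $d$ and size $t\le d_1$.
\end{lemma}

\subsection{From the gadget to the lift}

\begin{lemma}[Expansion of the lift]\label{lem:lift}
Let $Z$ be a colored lift of the graph in Lemma~\ref{lem:gadget}. Put $\gamma=2^{-\kappa}/(12K)$ and $\lambda=d_1/(24K^2)$, and assume $d_1\ge\kappa/\gamma^2$. Let $S\subseteq V(Z)$ be one-sided of degree $d$. Suppose that
\begin{equation}\label{eq:sparse}
e(W,W')\le\lambda\sqrt{|W||W'|}
\end{equation}
whenever $W,W'\subseteq U$ and all hubs in $W$ have color $1$ or $2$. Then $|\UN_Z(S)|\ge\gamma d|S|$.
\end{lemma}

\begin{proof}
Divide the hubs of colors $1$ and $2$ in $U$ into three classes:
\[
U_\ell:\ t_u\le d_1/\kappa,\qquad U_m:\ d_1/\kappa<t_u\le d_1,\qquad U_h:\ t_u>d_1.
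\]
We have $t(U_\ell)+t(U_m)+t(U_h)=2|S|$. Hence $|U_h|\le2|S|/d_1$, and \eqref{eq:mass} and \eqref{eq:sparse} give $t(U_h)\le|S|+\lambda|U_h|\le\frac43|S|$. So $t(U_\ell)$ or $t(U_m)$ is at least $|S|/3$. We apply \eqref{eq:collide} to that class, using \eqref{eq:gadget}, \eqref{eq:sparse} and $|U|\le K|S|$.

If $t(U_\ell)\ge|S|/3$, then
\[
|\UN_Z(S)|\ge\frac{d}{4K}\,t(U_\ell)-\lambda K|S|\ge\frac{d|S|}{24K}\ge\gamma d|S|.
\]
If $t(U_m)\ge|S|/3$, then since $|U_m|\le2\kappa|S|/d_1$,
\[
|\UN_Z(S)|\ge\frac{2^{-\kappa}d}{2K}\,t(U_m)-\lambda\sqrt{\frac{2\kappa K}{d_1}}\,|S|
\ge\big(2\gamma d-\sqrt{\kappa d_1}\big)|S|\ge\gamma d|S|.\qedhere
\]
\end{proof}

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:main-formal}
Given $\beta\in(0,1]$, there are $\gamma,d_0>0$ such that the following holds for all integers $d_1,d_2\ge d_0$ with $\beta\le d_1/d_2\le1$. There is a strongly explicit, algebraic, infinite family of simple $(d_1,d_2)$-biregular graphs $Z$ in which every $S\subseteq V(Z)$ with $|S|\le8|V(Z)|/d_1^3$ satisfies
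\[
|\UN_Z(S)|\ge\gamma\big(d_1|S\cap L(Z)|+d_2|S\cap R(Z)|\big).
\]
\end{theorem}

\begin{proof}
Let $K=2$, let $\kappa$ be the least power of two with $\kappa\ge2^{21}/\beta^2$, and take $F$ from Lemma~\ref{lem:gadget}. Let $p$ be the power of two with $4d_2^2/\kappa\le p<8d_2^2/\kappa$. Then $|V(F)|\le p$ and $\sqrt p\le d_1/512$. Take $\Gamma$ and $A$ from Fact~\ref{fact:mor}. Let $Z$ be the colored lift in which every $a_{i,1}$ is the identity and the $a_{i,2}$ are distinct elements of $A$.

The colored graph $F$ does not depend on $\Gamma$, so it can be found once by exhaustive search. By Observation~\ref{obs:lift}, the graphs $Z$ are simple and biregular, and the family is algebraic and strongly explicit.

Since $\UN_Z(S)$ is the disjoint union of $\UN_Z(S\cap L(Z))$ and $\UN_Z(S\cap R(Z))$, we may assume that $S$ is one-sided. Let $W,W'\subseteq U$, and regard their color classes $W_c,W'_c$ as subsets of $\Gamma$. Each has size at most $|S|\le8pn/d_1^3\le n/\sqrt p$. The hubs of $(g,i)$ are $(g,1)$ and $(ga_{i,2},2)$. So Lemma~\ref{lem:mixing}(a) and Cauchy--Schwarz give
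\[
e(W,W')\le\langle\one_{W_1},A\one_{W'_2}\rangle+\langle\one_{W'_1},A\one_{W_2}\rangle
\le4\sqrt{p|W||W'|}\le\frac{d_1}{96}\sqrt{|W||W'|}.
\]
This is \eqref{eq:sparse}, and Lemma~\ref{lem:lift} finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gadget}}\label{sec:gadget}

\paragraph{The graph.}
Let $q$ be the power of two with $d_2\le q<2d_2$. As $d_2$ is large, $\F_q$ has an additive subgroup $H$ of order $\kappa$. Choose $X_1,X_2\subseteq\F_q$ of sizes $d_1,d_2$. The left side of $F$ is $X_2\times(\F_q/H)$ and the right side is $X_1\times(\F_q/H)$. Join a left vertex $(x,y)$ to a right vertex $(x',y')$ when
\[
y+y'=xx'+H.
\]
A vertex has one neighbor for each choice of the neighbor's first coordinate. So $F$ is $(d_1,d_2)$-biregular, and it has $(d_1+d_2)q/\kappa\le4d_2^2/\kappa$ vertices.

Distinct vertices $(x,y)$ and $(\bar x,\bar y)$ on the same side have at most $\kappa$ common neighbors. Indeed, a common neighbor is determined by its first coordinate $x'$, and $(x-\bar x)x'$ must lie in the coset $y-\bar y$. This has no solution if $x=\bar x$, and exactly $\kappa$ solutions in $\F_q$ otherwise.

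\paragraph{The coloring.}
Color the edges independently and uniformly. Fix a color $c$ and a one-sided set $T$ of degree $d$ and size $1\le t\le d_1$. For each vertex $j$ on the other side, let $k_j$ be its number of neighbors in $T$. Then
\[
\sum_jk_j=dt,\qquad\sum_jk_j(k_j-1)\le\kappa t^2.
\]
The event $j\in\UN_{F_c}(T)$ has probability $\frac{k_j}{K}(1-\frac1K)^{k_j-1}\ge\frac{k_j}{K}2^{-(k_j-1)}$. These events depend on disjoint sets of edges, so they are independent. By convexity of $z\mapsto2^{-z}$, the mean $\mu$ of $|\UN_{F_c}(T)|$ satisfies
\begin{equation}\label{eq:jensen}
\mu\ge\frac{dt}{K}\sum_j\frac{k_j}{dt}\,2^{-(k_j-1)}
\ge\frac{dt}{K}\,2^{-\sum_jk_j(k_j-1)/(dt)}
\ge\frac{dt}{K}\,2^{-\kappa t/d_1}.
\end{equation}
By the Chernoff bound, \eqref{eq:gadget} fails with probability at most $e^{-\mu/(2K^2)}\le e^{-\sigma d_1t}$, where $\sigma=2^{-\kappa}/(2K^3)$. The probability that it fails for some $c$ and $T$ is therefore at most
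\[
K\sum_{t\ge1}\big(4d_2^2\,e^{-\sigma d_1}\big)^t.
\]
Since $d_2\le d_1/\beta$, this is less than $1$ for large $d_1$.\qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}[Dependence on $\beta$]
The statement in \cite{HMMP24} leaves $\gamma(\beta)$ unspecified. Its proof gives $2^{-O(1/\beta)}$, while the argument above gives $2^{-O(1/\beta^2)}$. One more estimate closes this gap. Take $\beta=d_1/d_2$, and let the first coordinate of $j$ range over all of $\F_q$. The same count gives $\sum_jk_j^2\le qt+\kappa t^2$. By Cauchy--Schwarz, each of the $q-d$ added first coordinates contributes at least $\kappa t^2/q$. So in $F$ itself $\sum_jk_j^2/(dt)\le q/d+\kappa t/q=O(1/\beta)$. Using this in \eqref{eq:jensen} replaces $2^{-\kappa}$ by $2^{-O(1/\beta)}$ in the second case of Lemma~\ref{lem:lift}, and hence in $\gamma$.
\end{remark}

\section{Adding lossless small-set expansion}\label{sec:small}

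\begin{theorem}[Formal version of Theorem~\ref{thm:small}]\label{thm:small-formal}
Given $\beta\in(0,1]$ and $\eps\in(0,1)$, there are $\gamma,d_0>0$ for which Theorem~\ref{thm:main-formal} holds with the following addition. For some $\nu=\nu(\beta,\eps,d_1,d_2)>0$, every one-sided set $S$ of degree $d$ with $|S|\le|V(Z)|^{\nu}$ satisfies $|\UN_Z(S)|\ge(1-\eps)d|S|$.
\end{theorem}

\subsection{A lift with two generating sets}

Let $K\ge14/\eps$ and $\rho\ge2$ be powers of two. Let $p$ be the power of two with $2d_2/\rho^2\le p<4d_2/\rho^2$, and put
\[
\kappa=\rho^4,\qquad w=p/\rho^3,\qquad p'=K\rho^3p=Kp^2/w.
\]
With constants depending only on $\beta$ and $K$, we have $pp'=O(d_1^2/\rho)$, $p^2p'=O(d_1^3/\rho^3)$ and $\kappa w=O(d_1/\rho)$. So we can fix $\rho=\rho(\beta,K)$ such that
\begin{equation}\label{eq:params}
16K\sqrt{pp'}\le\frac{d_1}{24K^2},\qquad8p^2p'\le d_1^3,\qquad\kappa w\le\frac{d_1}{8K^3}.
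\end{equation}
Then take $d_0$ so large that $w$ is an integer and Lemmas~\ref{lem:gadget} and~\ref{lem:lift} apply.

Take $F$ from Lemma~\ref{lem:gadget}. It has at most $p^2$ vertices, so we may identify $V(F)$ with a subset of $(\mathbb Z/p\mathbb Z)^2$. Cut each of the $p$ diagonals $\{(x,y):x-y=z\}$ into \emph{blocks} of size $w$. There are $p'/K$ blocks in all.

Let $N$ be a large common multiple of $2\log_2p$ and $2\log_2p'$. Fact~\ref{fact:mor} gives generating sets $A$ and $B$ of the same group $\Gamma$, of sizes $p+1$ and $p'+1$. Choose distinct $\alpha_x\in A$ for $x\in\mathbb Z/p\mathbb Z$. Choose distinct $b_{Q,c}\in B$, one for each block $Q$ and color $c\ge3$. For a label $i=(x,y)$ in the block $Q$, set
\[
a_{i,1}=\alpha_x,\qquad a_{i,2}=\alpha_y,\qquad a_{i,c}=b_{Q,c}\quad(c\ge3).
\]
Let $Z$ be the resulting colored lift.

\begin{lemma}[Small sets in the hub graph]\label{lem:girth}
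Let $W$ be a nonempty set of hubs of colors $3,\dots,K$. If $4\log_2|W|+4$ is less than the girth of $\Cay(\Gamma,B)$, then $e(W,W)\le4Kw|W|$.
\end{lemma}

\begin{proof}
Say that $g\in\Gamma$ \emph{sees} the hubs $(gb_{Q,c},c)$, and let $k_g$ be the number of hubs of $W$ that it sees. For each $g$ with $k_g\ge2$, join these hubs by a path and mark its edges with $g$. We claim that the resulting multigraph on $W$ has at most $2|W|$ edges.

If not, repeatedly deleting vertices of degree at most $2$ leaves a nonempty subgraph of minimum degree at least $3$. Breadth-first search in it finds a cycle of length at most $2\log_2|W|+2$, where two parallel edges count as a cycle. The edges with a given mark form a path, so this cycle uses at least two marks. Replace each maximal run of edges marked $g$ by two steps through $g$. This gives a cyclic sequence $u_1,g_1,\dots,u_s,g_s$ with $s\le2\log_2|W|+2$, in which $g_j$ sees $u_j$ and $u_{j+1}$, $u_j\ne u_{j+1}$, and $g_j\ne g_{j+1}$. Distinct hubs seen by the same element have distinct first coordinates, because the $b_{Q,c}$ are distinct. Forgetting colors therefore gives a closed non-backtracking walk of length $2s$ in $\Cay(\Gamma,B)$. This contradicts the girth assumption and proves the claim.

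It follows that $\sum_{g:k_g\ge2}k_g\le2\sum_{g:k_g\ge2}(k_g-1)\le4|W|$. Now consider a triple $((g,i),u,u')$ counted by $e(W,W)$. The element $g$ sees both $u$ and $u'$, so there are at most $4|W|$ choices for $(g,u)$. This pair determines the block of $i$. That leaves at most $w$ choices for $i$, and then at most $K$ for $u'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small-formal}}

As before, Observation~\ref{obs:lift} gives everything except expansion, and it suffices to consider a one-sided set $S$ of degree $d$.

\paragraph{Unique-neighbor expansion.}
Suppose $|S|\le8|V(Z)|/d_1^3$. Then $|S|\le8p^2n/d_1^3\le n/p'$ by \eqref{eq:params}. Let $c\in\{1,2\}$ and $c'\ne c$. The pair $(a_{i,c},a_{i,c'})$ determines $i=(x,y)$, since it determines two of $x$, $y$ and $x-y$. Put $A'=A$ if $c'\le2$, and $A'=B$ otherwise. For $X,Y\subseteq\Gamma$ of size at most $|S|$, Lemma~\ref{lem:mixing}(b) gives
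\[
e(X\times\{c\},Y\times\{c'\})\le\sum_{g\in\Gamma}(A\one_X)(g)\,(A'\one_Y)(g)
\le\|A\one_X\|_2\,\|A'\one_Y\|_2\le8\sqrt{pp'|X||Y|}.
\]
There are fewer than $2K$ pairs $(c,c')$. Summing over them and using \eqref{eq:params} proves \eqref{eq:sparse}. Lemma~\ref{lem:lift} now gives $|\UN_Z(S)|\ge\gamma d|S|$.

\paragraph{Small-set lossless expansion.}
Let $\nu=1/(7\log_2p')$, and suppose $1\le|S|\le|V(Z)|^\nu$. Let $Z'$ consist of the edges of $Z$ with colors $3,\dots,K$. It is a colored lift of $F_3\cup\dots\cup F_K$, and we apply Lemma~\ref{lem:count} to it. Thus $U$ now contains only hubs of these colors, and $t(U)=(K-2)|S|$. We have
\[
4\log_2|U|+4\le\tfrac47\log_{p'}n+O(1)<\tfrac23\log_{p'}n
\]
after discarding finitely many members of the family. So Lemma~\ref{lem:girth} applies to all subsets of $U$.

Let $U_h=\{u\in U:t_u>8Kw\}$ and $U_\ell=U\setminus U_h$. By \eqref{eq:mass},
\[
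t(U_h)\le|S|+4Kw|U_h|\le|S|+t(U_h)/2.
\]
Hence $t(U_h)\le2|S|$ and $t(U_\ell)\ge(K-4)|S|$. For $u\in U_\ell$, \eqref{eq:params} gives $\kappa t_u/d_1\le1/K^2$. So \eqref{eq:gadget} applies to $S_u$, and $2^{-\kappa t_u/d_1}\ge1-1/K$. Also $e(U_\ell,U)\le e(U,U)\le4K^2w|S|\le d|S|/K$. By \eqref{eq:collide},
\[
|\UN_{Z'}(S)|\ge\Big(1-\frac1K\Big)^2\,\frac dK\,(K-4)|S|-\frac{d|S|}K\ge\Big(1-\frac7K\Big)d|S|.
\]
In particular, at most $7d|S|/K$ of the $d|S|$ edges at $S$ lie outside $Z'$. Each of them spoils at most one unique-neighbor. Therefore $|\UN_Z(S)|\ge(1-14/K)d|S|\ge(1-\eps)d|S|$.\qed

\end{document}
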